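# Solving degenerate diffusion problems with logarithmically many linear solves

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implicit time step for a degenerate diffusion equation has the form $u+Aw=f$, $w\in\Phi(u)$, with $A$ a linear elliptic operator. We give an iteration that solves one linear problem per step and, for every convex $\Phi$, has error $O((4/5)^k)$ for $w$ in the maximum norm. The rate does not depend on $\Phi$, the time step, the dimension or the mesh. The only structure required of $A$ is a maximum principle. The result covers the porous medium equation, singular-degenerate biofilm models and the obstacle problem. With another explicit rate, it covers the whole class studied by Smeets, Mitra, Pop and Sonner. A second iteration handles an arbitrary monotone graph with $O(\log^2(1/\varepsilon))$ linear solves. We also prove that their L- and M-schemes can converge no faster than algebraically on a degenerate problem.

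## 1. Introduction

Backward Euler for $\partial_tu=\Delta\Phi(u)$ leads at each time step to a problem of the form

$$u+Aw=f,\qquad u\in\gamma(w),\tag{P}$$

where $A=-\tau\Delta$ and $\gamma=\Phi^{-1}$ is a monotone graph. A linearisation scheme replaces (P) by a sequence of linear problems $Aw+Lw=g$ with a coefficient $L(x)\ge0$. One wants a scheme that converges globally and fast, uniformly in the mesh and the time step. The difficult case is slow diffusion, where $\Phi'$ vanishes, $\gamma$ is not Lipschitz, and free boundaries appear.

### Previous results

**Stabilised iterations.** The L-scheme [2, 3] and the M-scheme [4] converge linearly when $\gamma$ is Lipschitz. For Hölder continuous $\gamma$, the stabilisation parameter in [5] depends on the tolerance $\varepsilon$, and the resulting iteration bound is a power of $1/\varepsilon$.

Smeets, Mitra, Pop and Sonner [1] proved convergence of split L- and M-schemes for biofilm models. They obtain a rate only if $\inf\Phi'>0$, which excludes both the biofilm model and the porous medium equation. In the degenerate case, their M-scheme theorem also assumes a bound on the iterates. Javed, Mitra and Pop [6, 7] proved convergence for doubly degenerate problems. Their linear rates again require a nondegeneracy hypothesis.

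**Newton-type methods.** Monotone Newton variants converge globally on each fixed mesh [8, 9], but come with no mesh-independent iteration bound. For the obstacle problem, active set iterations can need a number of steps proportional to the number of grid points in one direction [10, 11]. Proximal Galerkin [12] has a mesh-independent outer iteration, but each outer step is a nonlinear problem.

**Symmetric matrices.** Chen, Peng and Wang [13] solve obstacle-type problems for graph Laplacians in nearly linear time by recursive combinatorial preconditioning. Vladu [14] solves nonnegative quadratic programs with a symmetric $n\times n$ M-matrix using $\widetilde O(n^{1/3})$ linear solves. Liu, Sidford and Tu [15] recently gave near-optimal parallel algorithms for the companion scaling problem. We have not compared our results with [15] in detail, and we claim no priority for polylogarithmic bounds for symmetric matrix quadratic programs.

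### New results

1. **Geometric convergence in the degenerate case (Theorem 1).** For every convex $\Phi$, including degenerate, singular and multivalued ones, an explicit scheme has error $O((4/5)^k)$. If $\Phi'(z_1)\le K\Phi'(z_2)$ for $z_1\le z_2$, the rate is $1-1/(5K)$. This covers every nonlinearity admitted in [1], with constants independent of $\tau$ (Corollary 3).
2. **Arbitrary monotone graphs (Theorem 2).** A second explicit scheme reaches accuracy $\varepsilon$ in $O(\log^2(1/\varepsilon))$ linear solves. It needs no continuity, convexity or strict monotonicity. Examples are the two-phase Stefan problem and the double obstacle problem.
3. **A lower bound for the existing schemes (Proposition 6).** On a simple degenerate problem, the errors of the L- and M-schemes of [1] are not $o(k^{-5})$, for any admissible fixed parameters. Theorem 1 therefore reduces the iteration count exponentially.

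Both theorems hold in function space and for M-matrix discretisations, symmetric or not. General shape-regular meshes cost one more logarithm, and the mesh size then enters logarithmically (Corollary 5). To our knowledge, no linearisation scheme was previously known to have a mesh-independent iteration bound polylogarithmic in $1/\varepsilon$ for the porous medium or biofilm problem.

Our proofs use the classical idea of monotone iteration through supersolutions [16]. The additional ingredient is to put the *pointwise residual*, divided by a geometrically decreasing length, into the coefficient $L$. Similar diagonal weights occur in affine-scaling methods [17], and the decreasing length resembles $\varepsilon$-scaling in network optimisation.

## 2. Setting

Let $X$ be a measure space, $\mathcal D\subset L^\infty(X)$ a linear subspace, and $A:\mathcal D\to L^\infty(X)$ a linear map. Inequalities hold almost everywhere, and $\|\cdot\|$ is the $L^\infty$ norm. We assume:

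- **(H1)** For all $L,g\in L^\infty(X)$ with $L\ge0$, there is $v\in\mathcal D$ with $Av+Lv=g$.
- **(H2)** If $v\in\mathcal D$, $c\ge0$ is a constant, and $Av\le0$ on $\{v>c\}$, then $v\le c$.

Condition (H2) is the complete maximum principle of potential theory. Applied with $c=0$, it shows that the solution in (H1) is unique and that $Av\ge0$ implies $v\ge0$. A *linear solve* means one exact application of (H1).

Put $\kappa=\|A^{-1}1\|$. For constants $c,\xi\ge0$, applying (H2) to $v-\xi A^{-1}1$ gives

$$Av\le\xi\ \text{ on }\{v>c\}\quad\Longrightarrow\quad v\le c+\kappa\xi.\tag{1}$$

**Elliptic operators.** Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $A=-\tau\operatorname{div}(a\nabla\,\cdot\,)$ with $a$ bounded, measurable and uniformly elliptic. Take
$$\mathcal D=\{v\in H_0^1(\Omega)\cap L^\infty(\Omega):Av\in L^\infty(\Omega)\}.$$
Then (H1) follows from Lax–Milgram and the standard $L^\infty$ estimate [18, Theorem 8.16]. Testing with $(v-c)_+$ gives (H2). For $A=-\tau\Delta$, comparison with a paraboloid gives $\kappa\le\operatorname{diam}(\Omega)^2/(2d\tau)$.

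**Matrices.** Let $A$ be a nonsingular matrix with nonpositive off-diagonal entries and nonnegative row sums. Suppose (H2) fails for $v$, and let $S$ be the set of indices where $v$ is maximal. For $i\in S$,
$$0\ge(Av)_i=\sum_{j\ne i}|A_{ij}|(v_i-v_j)+v_i\sum_jA_{ij}.$$
All terms on the right are nonnegative, so they vanish. Hence $A$ is block triangular and the block $A_{SS}$ has zero row sums. This contradicts nonsingularity. Thus (H2) holds, and uniqueness gives (H1).

With Dirichlet conditions, this includes standard finite differences, two-point finite volumes, and mass-lumped linear elements for the Laplacian on nonobtuse meshes.

## 3. A geometrically convergent scheme

Let $\beta:X\times(0,\infty)\to\mathbb R$ be continuous and nondecreasing in its second argument, with $\beta(\cdot,t)\in L^\infty(X)$ for each $t>0$. We suppress the argument $x$. The graph $\gamma$ is $\beta$ completed by a vertical half-line at $0$. Thus, for $f\in L^\infty(X)$, a solution of (P) is a pair $(w^*,u^*)$ with $w^*\in\mathcal D$ and

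$$u^*+Aw^*=f,\qquad w^*\ge0,\qquad
\begin{cases}u^*=\beta(w^*)&\text{where }w^*>0,\\ u^*\le\beta(0+)&\text{where }w^*=0.\end{cases}\tag{2}$$

**Initialisation.** Choose any $\bar\sigma>0$, and then choose $u_0,w_0,\sigma_0$ with

$$u_0=\min\{f,\beta(\bar\sigma)\},\qquad Aw_0=f-u_0,\qquad \sigma_0\ge\max\{\bar\sigma,\|w_0\|/3\}.\tag{3}$$

**Hypothesis on $\beta$.** There is $K\ge1$ such that

$$\beta(t)-\beta(t-\theta l)\le K\theta\,\bigl(\beta(t)-\beta(t-l)\bigr)\qquad(0<l<t\le4\sigma_0,\ \ 0\le\theta\le1).\tag{C}$$

Every concave $\beta$, and hence the inverse of every convex $\Phi$, satisfies (C) with $K=1$.

**Iteration.** Put
$$\rho=1-\frac1{5K},\qquad \sigma_k=\rho^k\sigma_0,\qquad W_k=w_k+\sigma_k.$$
Given $(w_k,u_k)$, define pointwise

$$\begin{aligned}
\ell_k&=\max\{W_k-2\sigma_{k+1},\ \sigma_{k+1}\},\\
g_k&=\max\Bigl\{K\bigl(\beta(W_k)-\beta(\ell_k)\bigr),\ \ \beta(W_k)-u_k,\ \ \bigl(\beta(W_k)-f\bigr)\mathbf 1_{\{W_k\le3\sigma_{k+1}\}}\Bigr\},\\
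L_k&=g_k/(W_k-\ell_k).
\end{aligned}\tag{4}$$

Then find $w_{k+1}\in\mathcal D$ and $u_{k+1}$ from

$$u_{k+1}+Aw_{k+1}=f,\qquad u_{k+1}=\beta(W_k)+L_k(W_{k+1}-W_k).\tag{5}$$

This is one linear solve with the operator $A+L_k$. The first entry of $g_k$ gives a secant slope. The second is the residual, and it limits the length of the step. The third preserves nonnegativity.

**Theorem 1.** *Assume (H1), (H2) and (C), and let $(w^*,u^*)$ solve (2). Then the scheme (3)–(5) is well defined, and for every $k\ge0$,*

$$w^*\le W_{k+1}\le W_k\le w^*+5\sigma_0\Bigl(1-\frac1{5K}\Bigr)^{k+1}.$$

*In particular, if $\beta$ is concave and $K=1$, then*
$$0\le W_k-w^*\le4\sigma_0\,(4/5)^k.$$

**Proof.** We show by induction that

$$w_k\ge0,\qquad W_k\le4\sigma_0,\qquad u_k\le\beta(W_k),\qquad W_k-w^*\le5\sigma_{k+1}.\tag{6}$$

For $k=0$ we have $Aw_0\ge0$, so $w_0\ge0$ and $u_0\le\beta(\bar\sigma)\le\beta(W_0)$. Also $W_0\le4\sigma_0\le5\sigma_1$, because $\rho\ge4/5$.

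Assume (6) at index $k$. Drop this index, mark index $k+1$ by a prime, and write $s=\sigma_{k+1}$. Then $s<\sigma\le5s/4$. We have $s\le\ell<W\le4\sigma_0$ and
$$W-\ell=\min\{2s,W-s\}\ge\sigma-s>0.$$
So $L$ is bounded and nonnegative, and (5) has a unique solution.

*Step 1: $\ell\le W'\le W$.* We apply (H2) three times.

(a) On the set $\{W'>W\}=\{w'-w>\sigma-s\}$, we have $u'\ge\beta(W)\ge u$. Hence $A(w'-w)=u-u'\le0$ there, and (H2) gives $W'\le W$.

(b) On the set $\{W'<W-2s\}=\{w-w'>3s-\sigma\}$, we have $W'<\ell$. Therefore $u'\le\beta(W)-g\le u$. Hence $A(w-w')=u'-u\le0$ there, and (H2) gives $W'\ge W-2s$.

(c) On the set $\{W'<s\}=\{-w'>0\}$, we have $W'<\ell$, and $W<3s$ by (b). Therefore $u'\le\beta(W)-g\le f$. Hence $A(-w')=u'-f\le0$ there, and (H2) gives $w'\ge0$, that is, $W'\ge s$.

*Step 2: $u'\le\beta(W')$.* By Step 1, the function $\theta=(W-W')/(W-\ell)$ takes values in $[0,1]$. By (4), (5) and (C),

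$$u'=\beta(W)-\theta g\le\beta(W)-K\theta\bigl(\beta(W)-\beta(\ell)\bigr)\le\beta(W').\tag{7}$$

*Step 3: the error bound decreases.* Put $\eta=5s-2s/K$, so that $\eta\ge3s$. We claim that

$$2W'\le W+w^*+\eta.\tag{8}$$

This says that $v\le c$, where
$$v=2w'-w-w^*\in\mathcal D,\qquad c=\eta+\sigma-2s>0.$$
Consider a point where $v>c$. By Step 1 and (6), at this point
$$0\le2(W-W')<W-w^*-\eta\le2s/K.$$
In particular $W>w^*+3s\ge3s$. So the indicator in (4) vanishes, $\ell=W-2s>w^*$, and
$$2\theta=(W-W')/s<1/K.$$
Since $\ell>w^*$, (2) gives $u^*\le\beta(\ell)\le\beta(W)$. Also $u\le\beta(W)$. Consequently
$$g\le K\bigl[(\beta(W)-u^*)+(\beta(W)-u)\bigr],$$
and therefore
$$2u'=2\beta(W)-2\theta g\ge u+u^*.$$
We have shown that $Av=u+u^*-2u'\le0$ on $\{v>c\}$. Now (H2) proves (8). It follows that
$$W'-w^*\le\tfrac12(5s+\eta)=5\rho s=5\sigma_{k+2}.$$
This completes the induction.

*Step 4: the lower bound.* On $\{w^*-w_k>\sigma_k\}$ we have $w^*>W_k>0$, so $u^*=\beta(w^*)\ge\beta(W_k)\ge u_k$. Hence $A(w^*-w_k)\le0$ there, and (H2) gives $w^*\le W_k$. ∎

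The theorem gives a computable two-sided enclosure of $w^*$ at every step. Every iterate satisfies the balance law $u_k+Aw_k=f$ exactly.

If $f\ge0$ and $\beta\ge0$, put $\bar\beta=\|\beta(4\sigma_0)\|$. Then

$$-(K-1)\bar\beta\le u_k\le\bar\beta.\tag{9}$$

The upper bound follows from (6). For the lower bound, $u_0\ge0$, and (7) gives $u'\ge\beta(W)-g\ge\min\{u,-(K-1)\bar\beta\}$. In particular, $u_k\ge0$ when $K=1$.

## 4. Arbitrary monotone graphs

Now let $\gamma(x,\cdot)$ be any maximal monotone graphs. Let $(w^*,u^*)\in\mathcal D\times L^\infty(X)$ solve (P), and fix $U>0$ with $\|f\|\le U$ and $\|u^*\|\le U$.

If $\gamma$ is independent of $x$ and $0\in\gamma(0)$, then $\|u^*\|\le\|f\|$ in the examples of Section 2. For elliptic operators this is classical [19]. For matrices, suppose $\max u^*>0$ and choose an index $i$ that maximises both $u^*$ and $w^*$, which is possible by monotonicity. Then $w_i^*\ge0$ and $(Aw^*)_i\ge0$, so $u_i^*\le f_i$. The lower bound is symmetric.

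Choose a selection of $\gamma(x,\cdot)$, extend it by $-\infty$ to the left of its domain and by $+\infty$ to the right, and truncate it to $[-U,U]$. Call the result $b(x,t)$. We assume that $b$ is jointly measurable, which is automatic if it is independent of $x$. Monotonicity gives

$$b(t)\le u^*\ \text{ if }t<w^*,\qquad b(t)\ge u^*\ \text{ if }t>w^*.\tag{10}$$

**Iteration.** Fix an integer $N\ge2$ and a number $R>0$ with $\|w^*\|\le R$. By (1), $R=2\kappa U$ is always admissible. Put $\delta_k=R(1-1/N)^k$. Starting from $w_0=0$, solve

$$\Bigl(2A+\frac{|r_k|}{\delta_k}\Bigr)(w_{k+1}-w_k)=-r_k,\qquad r_k=Aw_k+b(w_k)-f.\tag{11}$$

Here $|r_k|$ is the pointwise absolute value. Each step uses one evaluation of $b$ and one linear solve.

**Theorem 2.** *Under (H1) and (H2), for every $k\ge0$,*

$$\|w_k-w^*\|\le NR\Bigl(1-\frac1N\Bigr)^k+15\,\kappa U\,2^{-N}.$$

*In particular, let $0<\varepsilon\le\kappa U$, $R=2\kappa U$ and $N=\lceil\log_2(30\kappa U/\varepsilon)\rceil$. Then the error is at most $\varepsilon$ after*
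$$\bigl\lceil N\ln(4N\kappa U/\varepsilon)\bigr\rceil=O\bigl(\log^2(2\kappa U/\varepsilon)\bigr)$$
*linear solves. The implied constant is absolute.*

**Proof.** Write
$$u_k=f-Aw_k,\qquad b_k=b(w_k),\qquad t_k=(w_{k+1}-w_k)/\delta_k.$$
Then $r_k=b_k-u_k$, and (11) reads

$$2A(w_{k+1}-w_k)=-r_k-|r_k|\,t_k.\tag{12}$$

*Step 1: $u_{k+1}$ lies between $u_k$ and $b_k$.* The right side of (12) is nonpositive where $t_k>1$ and nonnegative where $t_k<-1$. By (H2), $|t_k|\le1$. Rearranging (12) gives

$$u_{k+1}=\frac{1+t_k}{2}\max\{u_k,b_k\}+\frac{1-t_k}{2}\min\{u_k,b_k\}.\tag{13}$$

Since $u_0=f$, it follows that $|u_k|\le U$ for all $k$.

*Step 2: a pointwise invariant.* Put $y_k=(w_k-w^*)/\delta_k$ and $C=2e^2U$. We claim that

$$u_k-u^*\le C\max\{e^{y_k},2^{-N}\}.\tag{14}$$

Because $u_k-u^*\le2U$, the claim holds wherever $y_k\ge-2$. In particular it holds for $k=0$, since $y_0\ge-1$.

Assume (14) at index $k$, and consider a point where $y_{k+1}<-2$. By definition,
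$$y_k+t_k=(1-1/N)\,y_{k+1}<-1.$$
Hence $y_k<0$, and (10) gives $b_k\le u^*$. By (13),
$$u_{k+1}-u^*\le\frac{1+t_k}{2}\,(u_k-u^*)_+.$$
The factor $(1+t_k)/2$ is at most $\min\{1,e^{t_k}/2\}$. Therefore
$$u_{k+1}-u^*\le C\max\{\tfrac12e^{y_k+t_k},\,2^{-N}\}.$$
Finally,
$$\tfrac12e^{y_k+t_k}=\bigl(e^{y_{k+1}}\bigr)^{1-1/N}\bigl(2^{-N}\bigr)^{1/N}\le\max\{e^{y_{k+1}},2^{-N}\}.$$
This proves (14) at index $k+1$.

*Step 3: conclusion.* On $\{w^*-w_k>N\delta_k\}$ we have $e^{y_k}<2^{-N}$. There, (14) gives
$$A(w^*-w_k)=u_k-u^*\le C\,2^{-N}.$$
By (1), and since $2e^2<15$,
$$w^*-w_k\le N\delta_k+15\kappa U2^{-N}.$$
The hypotheses and the scheme are unchanged when $(w,u,f,b(t))$ is replaced by $(-w,-u,-f,-b(-t))$. This gives the same bound for $w_k-w^*$. With the stated $N$ and $k$, each of the two error terms is at most $\varepsilon/2$. ∎

## 5. Applications

### 5.1 The biofilm system

In [1], the function $\Phi:[0,z_{\max})\to[0,\infty)$, with $z_{\max}\in\{1,\infty\}$, has the following properties. It is $C^1$, it satisfies $\Phi(0)=0$, and it tends to infinity at $z_{\max}$. Its derivative is positive on $(0,z_{\max})$ and increasing on some interval $[0,\varepsilon_0)$.

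Each semi-implicit time step in [1] consists of a linear problem for the substrate and the following nonlinear problem for the density $z$:

$$(1-\tau F)z-\tau\Delta\Phi(z)=z_{\rm old},\qquad\Phi(z)\in H_0^1(\Omega).\tag{15}$$

Here $F(x)$ is the growth rate at the previous time, and $|F|\le F_M$. By [1, Theorem 3.1], for all sufficiently small $\tau$ these problems have unique solutions, and $0\le z,z_{\rm old}\le\bar z$. The bound $\bar z\in(0,z_{\max})$ can be chosen independently of $\tau$ and of the time level. We take $\tau$ in this range, with $\tau F_M\le1/2$.

Apply Section 3 with
$$A=-\tau\Delta,\qquad f=z_{\rm old},\qquad \beta(x,t)=(1-\tau F(x))\,\Phi^{-1}(t),$$
$$\bar\sigma=\Phi(\bar z),\qquad\sigma_0=\Phi(\bar z)+\frac{F_M\bar z\operatorname{diam}(\Omega)^2}{6d},\qquad
K=\sup_{0<z_1\le z_2\le\Phi^{-1}(4\sigma_0)}\frac{\Phi'(z_1)}{\Phi'(z_2)}.$$

**Corollary 3.** *The constant $K$ is finite, and $K=1$ if $\Phi$ is convex. With $\rho=1-1/(5K)$,*

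$$\begin{aligned}
0\le W_k-\Phi(z)&\le5\sigma_0\rho^{k+1},\\
0\le\Phi^{-1}(W_k)-z&\le K\,\Phi^{-1}(5\sigma_0\rho^{k+1}),\\
\tau\|\nabla(w_k-\Phi(z))\|_{L^2}^2&\le8K|\Omega|\,\Phi^{-1}(4\sigma_0)\,\sigma_0\rho^k.
\end{aligned}$$

*The right sides are independent of $\tau$ and of the time level.*

**Proof.** We have
$$0\le f-u_0=\bigl(z_{\rm old}-(1-\tau F)\bar z\bigr)_+\le\tau F_M\bar z.$$
Thus $\|w_0\|\le F_M\bar z\operatorname{diam}(\Omega)^2/(2d)$, and $\sigma_0$ satisfies (3).

The ratio defining $K$ is at most $1$ when $z_2\le\varepsilon_0/2$. For larger $z_2$ it is bounded, because $\Phi'$ is continuous, and positive away from $0$.

Put $\psi=\Phi^{-1}$. Then $\psi'(t_2)\le K\psi'(t_1)$ for $0<t_1\le t_2\le4\sigma_0$. Hence
$$\psi(t)-\psi(t-\theta l)=\theta\int_0^l\psi'(t-\theta y)\,dy\le K\theta\int_0^l\psi'(t-y)\,dy,$$
which gives (C). Theorem 1, with $w^*=\Phi(z)$, now gives the first estimate.

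The same inequality for $\psi'$ gives $\psi(W_k)-\psi(w^*)\le K\psi(W_k-w^*)$. This proves the second estimate.

For the third, use
$$\tau\|\nabla(w_k-w^*)\|_{L^2}^2=\int_\Omega(u^*-u_k)(w_k-w^*).$$
Theorem 1 gives $|w_k-w^*|\le4\sigma_k$. Since $0\le u^*\le\bar\beta$, (9) gives $|u^*-u_k|\le K\bar\beta\le2K\psi(4\sigma_0)$. ∎

The porous medium law $\Phi(z)=z^m$, $m>1$, and the biofilm law $\Phi'(z)=z^p/(1-z)^q$, $p,q\ge1$, are both convex. For both, the error in $\Phi(z)$ is $O((4/5)^k)$. The maximum-norm error in the density is $O((4/5)^{k/m})$ and $O((4/5)^{k/(p+1)})$, respectively. The singularity at $z=1$ does not have to be regularised.

### 5.2 Obstacle and complementarity problems

For $\beta\equiv0$, problem (2) is the obstacle problem
$$w\ge0,\qquad Aw\ge f,\qquad w\,(Aw-f)=0.$$

**Corollary 4.** *Let $w^*$ solve this problem, and let $R>0$ satisfy $\|A^{-1}f_+\|\le R$. With $K=1$ and $\bar\sigma=\sigma_0=R/3$, the iterates satisfy*
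$$w_k\ge0,\qquad Aw_k\ge f,\qquad0\le w_k-w^*\le(4/5)^kR.$$

**Proof.** Here $w_0=A^{-1}f_+$, so (3) holds. The invariants (6) give $w_k\ge0$, $u_k\le0$ and $w_k-w^*\le3\sigma_k$. On $\{w^*>w_k\}$ we have $u^*=0\ge u_k$, so (H2) gives $w^*\le w_k$. ∎

For example, consider the complementarity problem $x\ge0$, $Mx\ge q$, $x^\top(Mx-q)=0$, with any nonsingular M-matrix $M$. Choose a positive vector $y$ with $My\ge q_+$, and apply the corollary to $A=M\operatorname{diag}(y)$, $f=q$ and $R=1$. After $k+1$ linear solves we have a feasible point $x_k=\operatorname{diag}(y)w_k$ with
$$0\le x_k-x^*\le(4/5)^k\,y.$$
The rate is independent of the dimension and conditioning of $M$, and $M$ need not be symmetric.

### 5.3 Meshes without a discrete maximum principle

Consider mass-lumped linear elements on any conforming shape-regular simplicial mesh of a polyhedral domain, with smallest element diameter $h$. Let $D$ be the lumped mass matrix. Let $S$ be the Dirichlet stiffness matrix of $-\tau\operatorname{div}(a\nabla\,\cdot\,)$, with $a$ symmetric. Let $\gamma$ be maximal monotone and independent of $x$, with $0\in\gamma(0)$. The discrete problem
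$$Du+Sw=Df,\qquad u_i\in\gamma(w_i),$$
has a unique solution by strictly convex minimisation.

**Corollary 5.** *For $\varepsilon,h,\tau\le1/2$, the solution $w^*$ can be computed to accuracy $\varepsilon$ in the $S$-norm with $O(\log^3(1/(\varepsilon h\tau)))$ linear solves. For graphs as in Section 3 with concave $\beta$, the exponent is $2$. The constants depend only on $\Omega$, $a$, $\|f\|$ and the shape regularity.*

**Proof.** Define a symmetric matrix $B$ by
$$v^\top Bv=C_1\tau\sum_T\operatorname{diam}(T)^{d-2}\sum_{\text{edges }ij\text{ of }T}(v_i-v_j)^2,$$
where $T$ runs over the elements and $v=0$ at boundary nodes. Scaling to a reference simplex gives $C_1>0$ and $\alpha\in(0,1]$, independent of $h$ and $\tau$, such that $\alpha B\preceq S\preceq B$. The matrix $A=D^{-1}B$ satisfies (H1) and (H2).

Let $\mathcal Ty$ be the $w$-component of the solution of (P) with this $A$ and the right side $f+D^{-1}(B-S)y$. Then $\mathcal Tw^*=w^*$. Monotonicity of $\gamma$ gives
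$$\|\mathcal Ty-\mathcal Ty'\|_B^2\le(\mathcal Ty-\mathcal Ty')^\top(B-S)(y-y').$$
Hence $\mathcal T$ is a contraction with factor $1-\alpha$ in the $B$-norm.

Start from $y_0=0$ and compute $y_{j+1}$ with $\|y_{j+1}-\mathcal Ty_j\|_B\le\alpha\varepsilon/2$. Then
$$\|y_j-w^*\|_B\le(1-\alpha)^j\|w^*\|_B+\varepsilon/2.$$
Also $\|w^*\|_S^2\le(w^*)^\top Df$, because $u_i^*w_i^*\ge0$. By the Poincaré and inverse inequalities, each of the following is bounded by a constant times a fixed power of $1/(h\tau)$: the norm $\|w^*\|_B$, the constant $\kappa$, the right sides above, and the equivalence constants between the $B$-norm and the maximum norm.

Put $\mathcal L=\log(1/(\varepsilon h\tau))$. Then $O(\mathcal L)$ evaluations of $\mathcal T$ suffice. Each costs $O(\mathcal L^2)$ solves by Theorem 2, or $O(\mathcal L)$ solves by Theorem 1 with $\bar\sigma=1$. ∎

## 6. The L- and M-schemes do not converge geometrically

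The missing rate in [1] cannot be supplied by a sharper analysis of the same schemes.

In (15), take $\Omega=(0,1)$, any $\tau>0$, $F=0$ and $z_{\rm old}\equiv1$. Let $\Phi(z)=z^2$ for $0\le z\le1$ and $\Phi(z)=2z-1$ for $z\ge1$. This $\Phi$ is convex and satisfies the assumptions of [1]. The schemes of [1] start from $z_0=1$ and compute $w_i\in H_0^1(0,1)$ from

$$\tilde z_i-\tau w_i''=1,\qquad\tilde z_i=z_{i-1}+\frac{w_i-\Phi(z_{i-1})}{\Lambda(z_{i-1})},\qquad z_i=(\tilde z_i)_+.$$

For the L-scheme, $\Lambda$ is a constant larger than $\sup\Phi'$. For the M-scheme, $\Lambda=\max\{\Phi'+\nu,2\nu\}$ with a constant $\nu>0$. In both cases $\Lambda$ is continuous and $\Lambda\ge\max\{\lambda,\Phi'\}$ for some $\lambda\in(0,2]$.

**Proposition 6.** *Let $z$ be the exact solution and $w^*=\Phi(z)$. For both schemes,*
$$\limsup_{i\to\infty}\,i^5\,\|w_i-w^*\|>0.$$
*The same therefore holds in the $H_0^1$ norm.*

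**Proof.** The maximum principle gives $0\le z\le1$. Since $-\tau(w^*)''=1-z\le1$, we get $z(x)^2=w^*(x)\le x/\tau$. By induction, all iterates are continuous on $[0,1]$.

Put $G(\zeta)=\zeta-\Phi(\zeta)/\Lambda(\zeta)$. For $0<t\le\lambda/2$ and $\zeta\ge t$, we have
$$G(\zeta)\ge t-t^2/\lambda.$$
Indeed, if $\zeta\le\lambda/2$, then $G(\zeta)\ge\zeta-\zeta^2/\lambda$, and this expression increases on $[0,\lambda/2]$. If $\zeta\ge\lambda/2$, then
$$G(\zeta)\ge\zeta-\Phi(\zeta)/\Phi'(\zeta)=\tfrac12\min\{\zeta,1\}\ge\lambda/4\ge t-t^2/\lambda.$$

Let $t_i=\lambda/(4(i+1))$. Then $t_i-t_{i+1}\ge2t_i^2/\lambda$. Hence, at any point $x$,

$$z_i(x)\ge t_i\ \text{ and }\ w_{i+1}(x)>-t_i^2\quad\Longrightarrow\quad\tilde z_{i+1}(x)>t_{i+1}.\tag{16}$$

Since $w_i(0)=0$ and $z_0>t_0$, we get $z_i(0)>t_i$ for every $i$.

Suppose that $\|w_i-w^*\|=o(i^{-5})$. Since $w^*\ge0$, there is $i_0$ such that $w_{i+1}>-t_i^2$ on $[0,1]$ for all $i\ge i_0$. By continuity, $z_{i_0}>t_{i_0}$ on some interval $[0,x_0]$. By (16), $\tilde z_i>t_i$ on $[0,x_0]$ for all $i>i_0$.

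Put $l_i=\tau t_i^2/4$. For large $i$ we have $l_i\le x_0$, and $z\le t_i/2$ on $[0,l_i]$. Thus
$$\tau(w_i-w^*)''=\tilde z_i-z\ge t_i/2\qquad\text{on }[0,l_i].$$
Taking the second difference of $w_i-w^*$ at the points $0$, $l_i/2$ and $l_i$ gives
$$4\|w_i-w^*\|\ge\frac{t_i}{2\tau}\cdot\frac{l_i^2}{4}=\frac{\tau t_i^5}{128}.$$
This contradicts the assumption. ∎

On the same problem, the scheme of Section 3 with $\bar\sigma=\sigma_0=1$ has error at most $4\,(4/5)^k$.

## 7. Scope

Our results are worst-case bounds on the number of exact linear solves. We report no numerical experiments and do not claim to beat Newton's method inside its region of quadratic convergence. Nonlinear advection and pure Neumann conditions are not treated. We do not know whether $O(\log(1/\varepsilon))$ linear solves suffice for every monotone graph.

## References

1. R. K. H. Smeets, K. Mitra, I. S. Pop, S. Sonner, *Robust time-discretisation and linearisation schemes for singular and degenerate evolution systems modelling biofilm growth*, arXiv:2404.00391.
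2. I. S. Pop, F. A. Radu, P. Knabner, *Mixed finite elements for the Richards' equation: linearization procedure*, J. Comput. Appl. Math. 168 (2004).
3. F. List, F. A. Radu, *A study on iterative methods for solving Richards' equation*, Comput. Geosci. 20 (2016).
4. K. Mitra, I. S. Pop, *A modified L-scheme to solve nonlinear diffusion problems*, Comput. Math. Appl. 77 (2019).
5. J. W. Both, K. Kumar, J. M. Nordbotten, I. S. Pop, F. A. Radu, *Linear iterative schemes for doubly degenerate parabolic equations*, arXiv:1801.00846.
6. A. Javed, K. Mitra, I. S. Pop, *Robust, fast, and adaptive splitting schemes for nonlinear doubly-degenerate diffusion equations*, arXiv:2508.07420.
7. A. Javed, K. Mitra, I. S. Pop, *An adaptive, space-time discretized linear iterative scheme for doubly-degenerate parabolic problems*, arXiv:2607.05714.
8. V. Casulli, P. Zanolli, *A nested Newton-type algorithm for finite volume methods solving Richards' equation in mixed form*, SIAM J. Sci. Comput. 32 (2010).
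9. K. Brenner, *On the monotone convergence of Jacobi–Newton method for mildly nonlinear systems*, J. Comput. Appl. Math. 419 (2023).
10. C. Reisinger, J. H. Witte, *On the use of policy iteration as an easy way of pricing American options*, arXiv:1012.4976.
11. I. P. A. Papadopoulos, M. Hintermüller, *Mesh-dependent iteration count growth in primal-dual active set strategies*, arXiv:2607.26622.
12. B. Keith, T. M. Surowiec, *Proximal Galerkin: a structure-preserving finite element method for pointwise bound constraints*, Found. Comput. Math. (2024).
13. L. Chen, R. Peng, D. Wang, *$\ell_2$-norm flow diffusion in near-linear time*, arXiv:2105.14629.
14. A. Vladu, *Breaking the barrier of self-concordant barriers: faster interior point methods for M-matrices*, arXiv:2504.20619.
15. C.-H. Liu, A. Sidford, T.-W. Tu, *Near-optimal parallel M-matrix scaling*, arXiv:2610.22302.
16. J. M. Ortega, W. C. Rheinboldt, *Iterative Solution of Nonlinear Equations in Several Variables*, Academic Press, 1970.
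17. T. F. Coleman, Y. Li, *An interior trust region approach for nonlinear minimization subject to bounds*, SIAM J. Optim. 6 (1996).
18. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
19. H. Brezis, W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973).
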